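# Incoherent Flow in the Mean Field Theory of Driven Media with Phase Slips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean field theory of a driven, randomly pinned medium with phase slips has been thought to allow only coherent motion. We show that this is a peculiarity of equal pinning strengths. For equal strengths, a sum rule proves that the incoherent moving state is linearly unstable at every coupling, for continuous and discontinuous pinning forces alike. For a smooth distribution of strengths it is linearly stable at weak coupling, up to a recoupling force inversely proportional to the coupling. For sinusoidal pinning we treat the nonlinear problem at every drive, including the plastic regime where pinned and sliding domains coexist. Below an explicit coupling, every initial state with a probability density becomes incoherent. Depinning is then continuous and free of hysteresis, and the velocity-force curve is known exactly. We also obtain the boundary of nonlinear stability of the incoherent phase.

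## I. INTRODUCTION

A periodic medium pulled through quenched disorder can slide as one elastic body, or it can tear, so that some regions flow past others that are slower or still pinned. Charge density waves (CDWs) and vortex lattices show both kinds of response [1]. In simulations of vortex matter, disordered flow is commonly found just above threshold, and order returns at larger drive [2,3]. A transition between decoupled and coupled sliding has also been predicted for layered CDWs [4].

The simplest model that allows tearing couples the phases of CDW domains through the sine of their difference. Strogatz, Marcus, Westervelt and Mirollo [5] analyzed its mean field limit for sinusoidal pinning of uniform strength. They found hysteretic depinning and showed that incoherent motion is unstable. Saunders, Schwarz, Marchetti and Middleton [6] treated general pinning forces. Their phase diagram contains an incoherent static (IS), a coherent static (CS) and a coherent moving (CM) phase.

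The status of an incoherent moving (IM) phase was left unresolved in Ref. [6]. For discontinuous forces, a short-time calculation indicated a region of stability, but simulations did not find one, even with a narrow distribution of pinning strengths. The authors conjectured that the IM phase is generically unstable. They also argued that a sharply peaked distribution of strengths leaves the structure of the phase diagram unchanged. A later review likewise describes the mean field moving state as always coherent [7]. Distributed strengths have since been studied in the random field Kuramoto model, without a net drive [8].

In this paper we settle the conjecture and add a fourth phase to the diagram. With $\mu$ the coupling and $F$ the drive, the main results are as follows.

- *For uniform pinning, the IM state is always linearly unstable.* This holds for every $\mu>0$ and every pinning force of bounded variation.
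- *For smoothly distributed pinning, a stable IM phase exists.* When all domains slide, it is linearly stable below a coupling $\mu_c(F)>0$, for all such forces. At large drive $\mu_c$ is of order $1/F$, so the model has a dynamical recoupling transition.
- *For distributed sinusoidal pinning at weak coupling, the incoherent phase is the only stable phase.* Below an explicit coupling $\mu_g(F)$ it attracts every initial state with a density, whether the domains are pinned, sliding or partly pinned. The depinning and repinning forces then coincide.
- *For the same pinning, the incoherent phase is nonlinearly stable up to $\mu_c(F)$.* We give this boundary explicitly, together with the range of couplings over which the IS phase continues into stable plastic flow.

The stabilizing mechanism is Landau damping, identified in the Kuramoto model by Strogatz, Mirollo and Matthews [9], whose Volterra equation approach we follow. For that model, nonlinear damping was proved in Refs. [10,11], global stability at weak coupling in Ref. [11], and local stability of partially locked states in Ref. [12]. Those proofs use the fact that the disorder is an additive frequency. Here it multiplies the pinning force, and the velocity of a domain is singular at its own threshold.

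Our nonlinear analysis uses the Möbius structure of sine-coupled phases [13] and continues the disorder parameter to complex values, as Ott and Antonsen did for frequencies [14]. Combining hyperbolic contraction with an approximately analytic extension is an idea from the work of Avila and Krikorian on monotonic cocycles [15]. The new step is a change of variables under which a complex pinning strength contracts the dynamics of pinned and sliding domains alike, in an arbitrary time-dependent mean field of bounded size.

Section II defines the model. Section III contains the linear theory for general forces, and Sec. IV the nonlinear theory for the sinusoidal force. The phase diagram is assembled in Sec. V and discussed in Sec. VI. The supporting estimates are proved in two appendices.

## II. THE MODEL

A domain has a phase $\theta$, a pinning phase $\beta$ uniform on the circle, and an independent pinning strength $h$ with distribution $\rho(h)$. We work with infinitely many domains. The displacement $x=\theta-\beta$ obeys

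$$
\dot x=F+hY(x)+\mathrm{Im}\,(we^{-ix}),\qquad w=We^{-i\beta}, \tag{1}
$$

where

$$
W=\mu Z+E,\qquad Z=re^{i\psi}=\langle e^{i(\beta+x)}\rangle . \tag{2}
$$

Brackets average over domains, $r$ is the coherence, and $v=\langle\dot x\rangle$ is the mean velocity. The continuous probe field $E(t)$ is used only to test stability. For $E=0$ this is the model of Refs. [5,6].

The pinning force $Y$ is $2\pi$-periodic, has bounded variation and zero mean, and is scaled so that $\sup(-Y)=1$. Every force shape in Ref. [6] is of this kind. A free domain slides when $F>h$, with average velocity

$$
\omega(h)=2\pi\Big[\int_0^{2\pi}\frac{dx}{F+hY(x)}\Big]^{-1}. \tag{3}
$$

In the *incoherent state*, domains with $h>F$ rest at their stable equilibria, and those with $h<F$ have the stationary density $\omega/[2\pi(F+hY)]$. Since this distribution does not depend on $\beta$, it has $r=0$ and solves the model at every $\mu$. Its velocity is

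$$
v_0(F)=\int_{h<F}\rho(h)\,\omega(h)\,dh . \tag{4}
$$

Let $h_0$ be the lower edge of the support of $\rho$. The incoherent state is the IS state for $F<h_0$ and the IM state for $F>h_0$.

We write $\|W\|=\sup_t|W(t)|$ and $[W]=\limsup_{t\to\infty}|W(t)|$. A star between functions denotes convolution in time, and $C$ denotes constants that may change from line to line.

## III. LINEAR STABILITY OF THE INCOHERENT MOVING STATE

### A. Dispersion relation

In this section $F$ exceeds all the pinning strengths. Introduce the angle

$$
\phi(x)=\omega\int_0^x\frac{dx'}{F+hY(x')},
$$

which is uniformly distributed in the IM state. Let $\xi(\phi)$ be its inverse and $A(\phi)=\xi'(\phi)e^{i\xi(\phi)}$. Equation (1) becomes

$$
\dot\phi=\omega+\mathrm{Im}\,[w/A(\phi)] . \tag{5}
$$

The jumps of $Y$ now appear only in the small term. As $1/A$ is bounded and continuous outside a countable set, the first-order displacement is

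$$
\delta\phi(t)=\delta\phi(0)+\int_0^t\mathrm{Im}\,\frac{w(t')}{A(\phi_0+\omega t')}\,dt' .
$$

To the same order, $Z=\langle ie^{i\beta}A(\phi_0+\omega t)\,\delta\phi(t)\rangle$. The term containing $\bar W$ carries a factor $e^{2i\beta}$ and averages to zero. For $E=0$ we are left with

$$
Z=Z_0+\frac{\mu}{2}\,K*Z, \tag{6}
$$

where $Z_0$ is the contribution of $\delta\phi(0)$ and

$$
K(t)=\int dh\,\rho\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{A(\phi+\omega t)}{A(\phi)}
=\int dh\,\rho\sum_n a_ne^{in\omega t}. \tag{7}
$$

Here $a_n=A_nB_n$, with $A=\sum A_ne^{in\phi}$ and $1/A=\sum B_ne^{-in\phi}$. Both functions have bounded variation, so $A_n$ and $B_n$ are $O(1/|n|)$. Also $A_0=0$, because $A$ is the derivative of a periodic function. Together with Parseval's identity this gives

$$
a_0=0,\qquad |a_n|\le C/n^2,\qquad \sum_na_n=1 . \tag{8}
$$

A mode $Z\propto e^{\lambda t}$ with $\mathrm{Re}\,\lambda>0$ exists when $\lambda$ is a zero of

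$$
D(\lambda)=1-\frac\mu2\hat K(\lambda),\qquad \hat K(\lambda)=\int_0^\infty K(t)e^{-\lambda t}dt . \tag{9}
$$

We define $\mu_c(F)$ as the infimum of the couplings for which $D$ vanishes somewhere in $\mathrm{Re}\,\lambda\ge0$.

We will use two classical theorems on the equation $X-\frac\mu2K*X=G$ with integrable $K$ (Ref. [16], Chap. 2).

- *Paley–Wiener.* If $D\ne0$ for $\mathrm{Re}\,\lambda\ge0$, the solution on $t\ge0$ is $X=G+R*G$ with $R\in L^1(0,\infty)$.
- *Wiener.* If $D\neq0$ on the imaginary axis, any bounded solution on the whole time axis has the same form, with $R\in L^1(\mathbb R)$.

### B. Uniform pinning

*For $\rho=\delta(h-1)$, every $F>1$ and every $\mu>0$, the function $D$ has a zero with positive real part. Its zeros $\lambda_j$, counted with multiplicity, satisfy*

$$
\lim_{M\to\infty}\ \sum_{|\lambda_j|<(M+1/2)\omega}\mathrm{Re}\,\lambda_j=\frac\mu2 . \tag{10}
$$

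In this case $\hat K=\sum_n a_n/(\lambda-in\omega)$ is meromorphic. Consider the circle $|\lambda|=(M+\frac12)\omega$, with $M$ an integer. Terms with $|n|\le M/2$ have denominators at least $M\omega/2$. The other terms have denominators at least $\omega/2$ and, by Eq. (8), total weight $O(1/M)$. Thus $\hat K=O(1/M)$ on the circle.

For large $M$, therefore, $\ln D=-\frac\mu2\hat K+O(M^{-2})$ is single valued there. Integration by parts gives

$$
\oint\frac{d\lambda}{2\pi i}\,\lambda\frac{D'}{D}
=-\oint\frac{d\lambda}{2\pi i}\ln D
=\frac\mu2\sum_{|n|\le M}a_n+O(1/M). \tag{11}
$$

The left side is the sum of the enclosed zeros minus the sum of the enclosed poles. The poles are purely imaginary, so taking real parts and using Eq. (8) proves Eq. (10).

The sum rule is a continuum version of the trace arguments used for splay states of finitely many oscillators [17]. It proves the conjecture of Ref. [6] for uniform pinning, and shows that the stability found there at short times for discontinuous forces does not persist.

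### C. Distributed pinning

The conclusion changes when the poles at $in\omega$ are spread into continua. Let $g$ be the probability density of $h^2$, let $g_{\max}$ be its maximum, and let $\overline{Y^2}$ be the average of $Y^2$ over a period.

*Suppose that $\rho$ is Lipschitz on the real line and supported in $[h_0,h_1]$, with $h_0>0$. For every $F>h_1$ we have $\mu_c(F)>0$, and the IM state is linearly stable for $\mu<\mu_c(F)$. At large drive,*

$$
\liminf_{F\to\infty}F\mu_c(F)\ \ge\ \frac{2\,\overline{Y^2}}{\pi g_{\max}} . \tag{12}
$$

*If $g$ is symmetric about a maximum, $F\mu_c$ converges to the right side. For any $g$, the state is unstable once both $F$ and $\mu F$ are large enough.*

Appendix A shows that $K$ is integrable, so that $\mu_c\ge2/\int_0^\infty|K|dt>0$. It also shows that $Z_0\to0$ for any bounded initial displacement. The Paley–Wiener theorem then gives $\|Z\|\le C\|Z_0\|$ and $Z\to0$ for $\mu<\mu_c$. The statements about large drive are proved in the same appendix.

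This result is compatible with the simulations of Ref. [6]. As $\rho$ narrows to a delta function, $\hat K$ converges locally uniformly in $\mathrm{Re}\,\lambda>0$. By Hurwitz's theorem, the unstable zero of Sec. III B survives at any fixed $\mu$ once $\rho$ is narrow enough. The IM phase thus shrinks toward $\mu=0$, although it is present at every nonzero width.

## IV. BEYOND LINEAR STABILITY: SINUSOIDAL PINNING

We now take $Y(x)=-\sin x$ and allow any $F>0$. We assume that $\rho$, $\rho'$ and $\rho''$ are integrable on the real line and that $\rho$ has a finite mean. Until Sec. IV D we also assume $h_0>0$. An example is the family $\rho\propto(h-h_0)^\alpha e^{-(h-h_0)}$ of Ref. [6], with $\alpha>1$.

Call an initial state *admissible* if, for given $\beta$ and $h$, the distribution of $x$ has a density, apart from a possible atom at the stable equilibrium of a pinned domain. No smoothness is required. The incoherent state is admissible. So is any state whatever, after its phases receive arbitrarily small independent random displacements with a density.

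Let $\Delta$ be the total variation norm of the difference between the initial state and the incoherent state. The results below hold for every solution of Eqs. (1) and (2) with admissible initial data.

### A. Response to a prescribed field

The variable $z=e^{ix}$ obeys

$$
\dot z=iFz+\tfrac h2(1-z^2)+\tfrac12(w-\bar wz^2). \tag{13}
$$

For $w=0$ there is a fixed point

$$
z_*=\frac{iF+\kappa}{h},\qquad
\kappa=\begin{cases}\sqrt{h^2-F^2},&h\ge F,\\ -i\sqrt{F^2-h^2},&h<F.\end{cases} \tag{14}
$$

For a pinned domain, $z_*$ is the stable equilibrium. For a sliding domain it lies inside the unit disk, and the stationary density is the Poisson kernel centered at $z_*$.

Let $z^w(t;h)$ solve Eq. (13) with initial value $z_*$. We split the order parameter as

$$
Z=Z_{\rm in}+\mathcal Z[W],\qquad
\mathcal Z[W]=\int\frac{d\beta}{2\pi}e^{i\beta}\int dh\,\rho\,(z^w-z_*) . \tag{15}
$$

The term $\mathcal Z[W]$ is the response of the incoherent state to the field $W$, and $Z_{\rm in}$ is the memory of the initial state. Define

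$$
\Gamma(F)=14F\min_{0<\ell\le F}\int\Big(\frac{\rho}{\ell}+|\rho'|+\ell|\rho''|\Big)\frac{dh}{h}. \tag{16}
$$

Appendix B proves four properties, valid for any continuous field with $\|W\|\le h_0/2$.

(i) The memory obeys $\|Z_{\rm in}\|\le\Delta$ and $Z_{\rm in}(t)\to0$.

(ii) The response obeys $[\mathcal Z]\le\Gamma\,[W]$.

(iii) One has $\mathcal Z=\frac12K*W+\mathcal N$, where

$$
K(t)=\int dh\,\rho\,e^{-\kappa t} \tag{17}
$$

is integrable and depends continuously on $F$ in $L^1$. There is a function $\gamma(\delta)$, tending to zero with $\delta$, such that $\|W\|\le\delta$ implies

$$
\|\mathcal N\|\le\gamma(\delta)\|W\|,\qquad [\mathcal N]\le\gamma(\delta)[W]. \tag{18}
$$

(iv) If $W\to0$, then $\langle he^{ix}\rangle\to\int h\rho\,z_*\,dh$.

The dynamics is causal, so the supremum bounds also hold on any initial time interval. The functions $D$ and $\mu_c$ are defined as before, now with the kernel (17).

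### B. Weak coupling

*Let $E=0$ and*

$$
\mu<\mu_g(F)\equiv\min\{h_0/2,\ 1/\Gamma(F)\}. \tag{19}
$$

*Then every admissible initial state evolves so that*

$$
r(t)\to0,\qquad v(t)\to v_0(F)=\int_{h<F}\rho(h)\sqrt{F^2-h^2}\,dh . \tag{20}
$$

Since $r\le1$, the field $W=\mu Z$ never exceeds $h_0/2$. Properties (i) and (ii) then give $[Z]\le\mu\Gamma[Z]$, which forces $[Z]=0$. The coupling forces cancel in the average, so $v=F-\mathrm{Im}\langle he^{ix}\rangle$. Property (iv) and Eq. (14) give the limiting velocity.

In particular, no coherent state, static or moving, can be stable in this region. An arbitrarily small random displacement of its phases destroys it.

### C. The stability boundary

*Suppose that $D$ has no zero in $\mathrm{Re}\,\lambda\ge0$, as is the case for $\mu<\mu_c(F)$. If $\Delta+\|E\|$ is small enough and $E\to0$, then $r(t)\le C(\Delta+\|E\|)$ at all times, and Eq. (20) holds.*

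*Suppose instead that $D$ has a zero in $\mathrm{Re}\,\lambda>0$ and none on the imaginary axis. Then arbitrarily weak transient probes drive $r$ above a fixed positive value.*

Both statements follow from the exact equation

$$
W-\frac\mu2K*W=E+\mu Z_{\rm in}+\mu\mathcal N . \tag{21}
$$

In the first case, let $C_1=1+\int|R|dt$, and choose $\delta\le h_0/2$ so that $C_1\mu\gamma(\delta)\le\frac12$. For as long as $|W|$ has stayed below $\delta$, the Paley–Wiener theorem and Eq. (18) give

$$
\|W\|\le2C_1(\|E\|+\mu\Delta).
$$

When the right side is below $\delta$, continuity extends this bound to all times. Taking upper limits in the same equation gives $[W]\le\frac12[W]$, so $W\to0$. The velocity follows from (iv), since the probe contributes only $\mathrm{Im}(E\bar Z)$.

In the second case, start in the incoherent state, so that $Z_{\rm in}=0$, and apply $E=E_0e^{-t}$ with $E_0>0$. Extend all functions by zero to $t<0$, and choose $\delta$ as above using the resolvent of Wiener's theorem. Suppose that $\|W\|\le\delta$ for a sequence $E_0\to0$. Then $\|W\|\le2C_1E_0$, and hence $\|\mathcal N\|=o(E_0)$. The Laplace transform of Eq. (21) at an unstable zero $\lambda_0$ reads

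$$
0=\frac{E_0}{1+\lambda_0}+o(E_0),
$$

which is impossible. So for all small $E_0$ the field exceeds $\delta$ at some time, and $r$ exceeds $\delta/2\mu$.

### D. Broad distributions

*If $h_0=0$ and*

$$
\int\Big(\frac{\rho}{h^3}+\frac{|\rho'|}{h^2}+\frac{|\rho''|}{h}\Big)dh<\infty , \tag{22}
$$

*then at every $F>0$ there is a positive coupling below which Eq. (20) holds for $E=0$ and all initial states with a density.* This covers $\rho\propto h^\alpha e^{-h}$ with $\alpha>2$.

Choose $u>[W]$, and restart the clock at a time after which $|W|\le u$. The state at that time still has a density. Let $\chi$ be a smooth step that rises from $0$ at argument $1$ to $1$ at argument $2$, and set $\rho_>=\rho\,\chi(h/2u)$.

This weight vanishes for $h\le2u$, so the decay in (i) and the bound (ii) apply to it. Their proofs do not use normalization. Moreover,

$$
|\rho_>'|\le|\rho'|+C\rho/h,\qquad
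|\rho_>''|\le|\rho''|+C|\rho'|/h+C\rho/h^2 .
$$

By Eq. (22), the constant (16) for $\rho_>$ has a bound $\Gamma_1$ independent of $u$. The remaining weight $\rho-\rho_>$ has mass at most $4u\langle1/h\rangle$. Hence

$$
[W]\le\mu\,(\Gamma_1+4\langle1/h\rangle)\,u .
$$

Letting $u$ decrease to $[W]$ gives $[W]=0$ when $\mu(\Gamma_1+4\langle1/h\rangle)<1$. The velocity follows by applying (iv) to $\rho_>$ and then letting $u\to0$.

## V. NONEQUILIBRIUM PHASE DIAGRAM IN THE $\mu$-$F$ PLANE

We collect the consequences for sinusoidal pinning with $h_0>0$.

### A. Boundary of the incoherent phase

For $F\le h_0$ the kernel (17) is positive, so $|\hat K(\lambda)|\le\hat K(0)$ in the closed right half plane. Therefore

$$
\mu_c(F)=2\Big[\int\frac{\rho\,dh}{\sqrt{h^2-F^2}}\Big]^{-1}. \tag{23}
$$

This is the IS boundary found perturbatively in Ref. [6]. Above it, $D$ has a positive real zero and no imaginary zero. By Sec. IV C, Eq. (23) is also the boundary of nonlinear stability.

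For $F>h_0$, the first zero of $D$ appears at some $\lambda=i\Omega$. Separating the real and imaginary parts of $\hat K=\int\rho\,dh/(\lambda+\kappa)$, with $h_\Omega=\sqrt{F^2-\Omega^2}$, we find

$$
\frac2\mu=\frac{\pi\Omega\,\rho(h_\Omega)}{h_\Omega}+\int_{h>F}\frac{\rho\sqrt{h^2-F^2}}{h^2-h_\Omega^2}\,dh , \tag{24a}
$$

$$
\mathrm{P}\!\!\int_{h<F}\frac{\rho\,dh}{\sqrt{F^2-h^2}-\Omega}=\Omega\int_{h>F}\frac{\rho\,dh}{h^2-h_\Omega^2}. \tag{24b}
$$

Only $0<\Omega<\sqrt{F^2-h_0^2}$ need be considered, because $\mathrm{Im}\,\hat K(i\Omega)$ cannot vanish elsewhere. The boundary $\mu_c(F)$ is the smallest $\mu$ that solves these equations. The marginal mode is a coherent wave whose phase advances at the rate $\Omega$. For compactly supported $\rho$, the boundary at large drive obeys Eq. (12) with $\overline{Y^2}=\frac12$.

### B. Depinning and repinning

The IS boundary (23) reaches the single-domain threshold $F=h_0$ at the positive coupling

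$$
\mu_*=2\Big[\int\frac{\rho\,dh}{\sqrt{h^2-h_0^2}}\Big]^{-1}. \tag{25}
$$

For $\mu>\mu_*$, the IS phase becomes unstable before any domain can slide by itself.

For $\mu<\mu_*$, we have $\frac\mu2\int|K|dt<1$ for all $F\le h_0$. By the continuity in (iii), this remains true for $F$ somewhat above $h_0$. *The IS phase then joins continuously onto a nonlinearly stable plastic flow*, in which the weakly pinned domains slide past the others. If $\rho\simeq c\,(h-h_0)^\alpha$ near its edge, Eq. (20) gives

$$
v\simeq c\,\sqrt{2h_0}\;B(\alpha+1,\tfrac32)\,(F-h_0)^{\alpha+3/2}, \tag{26}
$$

with $B$ the beta function.

At weaker coupling we can exclude hysteresis altogether. Scaling $\ell$ in proportion to $F$ in Eq. (16) shows that $\Gamma$ is nondecreasing. Fix any $F_1>h_0$ and take $\mu<\mu_g(F_1)$. Then Eq. (20) holds throughout $0<F\le F_1$. A state with a density keeps one under any finite history of the drive, so the limiting velocity is independent of that history. The depinning and repinning forces are exactly

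$$
F_\uparrow=F_\downarrow=h_0 . \tag{27}
$$

This holds for arbitrarily narrow distributions in our class. It contrasts with uniform pinning, where depinning from the IS phase was found to be hysteretic at every nonzero coupling [5,6].

## VI. DISCUSSION

The three-phase diagram of Ref. [6] describes a singular limit of the mean field model. With identical pinning strengths all domains slide at the same rate, and any attraction destabilizes their incoherent motion. A smooth spread of strengths dephases them and opens an IM region at weak coupling. For sinusoidal pinning this region extends down to the depinning line, and part of it contains no competing stable state.

The spread of sliding velocities decreases as $1/F$. A sufficiently strong drive therefore destabilizes the incoherent flow, at a force of order $1/\mu$. The same inverse dependence appears in the shaking temperature of Koshelev and Vinokur [2]. Reference [6] singled out the lack of an incoherent moving phase and its recoupling as a difference between mean field theory and the layered-superconductor simulations of Ref. [3]. Both features appear in the mean field model once the pinning strengths vary.

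Several questions remain open. For nonsinusoidal forces our results are linear and require all domains to slide. The constant in $\mu_g$ is not optimal, and coherent states may coexist with the IM phase between $\mu_g$ and $\mu_c$. We have not determined the state reached beyond $\mu_c$, or treated distributions with $\rho(0)>0$. Finally, the number of domains is taken to infinity before the long-time limit, and we make no claim about finite dimensions.

## APPENDIX A: THE KERNEL FOR GENERAL PINNING FORCES

### 1. Integrability

The period $2\pi/\omega(h)$ is strictly convex in $h$. Its slope at $h=0$ vanishes because $Y$ has zero mean. Thus $\omega$ is smooth and $\omega'<0$ on $[h_0,h_1]$.

Write the Fourier coefficients as integrals over $x$, in which the jumps of $Y$ do not move with $h$:

$$
A_n=\int\frac{dx}{2\pi}\,e^{ix-in\phi},\qquad
B_n=\int\frac{dx}{2\pi}\,(\partial_x\phi)^2e^{-ix+in\phi}. \tag{A1}
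$$

A derivative in $h$ produces at most one factor of $n$, multiplying the $n$th Fourier coefficient in $\phi$ of a function of bounded variation. Hence $\partial_hA_n$ and $\partial_hB_n$ are bounded uniformly in $n$ and $h$, and $|\partial_ha_n|\le C/|n|$.

For a compactly supported Lipschitz function $G$,

$$
\int dt\,\Big|\int G(\omega)e^{i\omega t}d\omega\Big|\le C\,\|G\|_2^{1/2}\|G'\|_2^{1/2}. \tag{A2}
$$

This follows from the Cauchy–Schwarz inequality with weight $L^2+t^2$, Plancherel's theorem, and optimization over $L$.

Apply it to $G_n=\rho a_n/|\omega'|$, regarded as a function of $\omega$. We have $\|G_n\|_2\le C/n^2$ and $\|G_n'\|_2\le C/|n|$. Rescaling time by $n$ gives one more factor $1/|n|$, so

$$
\int_0^\infty|K|dt\le C\sum_{n\ne0}|n|^{-5/2}<\infty .
$$

For a bounded initial displacement, $Z_0=\sum_{n\ne0}\int\rho A_nb_n(h)e^{in\omega t}dh$, with $\sum|b_n|^2$ bounded. The series converges uniformly in $t$. Each term tends to zero by the Riemann–Lebesgue lemma, so $Z_0\to0$.

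### 2. Large drive

Expanding Eq. (3) gives

$$
\nu(h)\equiv F(F-\omega)/\overline{Y^2}=h^2+O(1/F),
$$

and the expansion may be differentiated twice in $h$. The function $\partial_x\phi-1$ and its $h$ derivative are $O(1/F)$ in both supremum and total variation. The preceding estimates therefore improve to

$$
|a_n-\delta_{n1}|\le\frac{C}{Fn^2},\qquad|\partial_ha_n|\le\frac{C}{F|n|}. \tag{A3}
$$

Set $\tau=\overline{Y^2}t/F$ and $k(\tau)=\int g(\nu)e^{-i\nu\tau}d\nu$. We use Eq. (A2) in the variable $\nu$, both for the harmonics $n\ne1$ and for the difference between the first harmonic and $k$. That difference has a spectral density of order $1/F$ with bounded derivative. The result is

$$
\int_0^\infty|e^{-iFt}K-k|\,d\tau=O(F^{-1/2}).
$$

With $J=\mu F/\overline{Y^2}$, it follows that, uniformly for $\mathrm{Re}\,\zeta\ge0$,

$$
D\Big(iF+\frac{\overline{Y^2}}{F}\zeta\Big)=1-\frac J2\Big[\int\frac{g(\nu)\,d\nu}{\zeta+i\nu}+O(F^{-1/2})\Big]. \tag{A4}
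$$

The real part of the integral is at most $\pi g_{\max}$, which proves Eq. (12).

If $g$ is symmetric about a maximum $\nu_0$, the integral is real on the ray $\zeta=-i\nu_0+s$, $s>0$. It tends to $\pi g_{\max}$ as $s\to0$ and to zero as $s\to\infty$. For $J>2/\pi g_{\max}$ the limiting function thus has an unstable zero, which persists at large $F$ by Hurwitz's theorem. This proves the stated convergence.

For general $g$, consider the circle $|\lambda-iF-\mu/2|=\mu/4$. On it, $D_0=1-\mu/[2(\lambda-iF)]$ satisfies $|D_0|\ge\frac13$, while

$$
|D-D_0|\le2\sup_h\sum_n|a_n-\delta_{n1}|+\frac8\mu\sup_h|\omega-F|\le\frac CF+\frac C{\mu F}.
$$

When $F$ and $\mu F$ are large, Rouché's theorem places a zero of $D$ inside this circle, which lies in the right half plane.

## APPENDIX B: RESPONSE OF SINUSOIDALLY PINNED DOMAINS

Throughout, $w=w_1+iw_2$ is a prescribed continuous function with $\|w\|\le h_0/2$.

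### 1. Change of variables

Continue Eq. (13) to

$$
h=s-i\eta,\qquad s\ge h_0,\qquad0\le\eta\le F .
$$

The functions $w$ and $\bar w$ do not depend on $h$, so the equation is analytic in $h$. Define an angle $\epsilon\in[0,\pi/4]$ and a variable $y$ by

$$
\tan\epsilon=\frac\eta F,\qquad z=i\,\frac{1+ie^{i\epsilon}y}{1-ie^{i\epsilon}y}. \tag{B1}
$$

For real $h$ this is $y=\tan(x/2-\pi/4)$. Substitution gives

$$
\dot y=\tfrac12(p+qy^2)-w_2y, \tag{B2}
$$

where $p=e^{-i\epsilon}(F-h-w_1)$ and $q=e^{i\epsilon}(F+h+w_1)$. Since $F\pm i\eta=\sqrt{F^2+\eta^2}\,e^{\pm i\epsilon}$, the two imaginary parts are equal:

$$
\mathrm{Im}\,p=\mathrm{Im}\,q=\sigma\equiv(s+w_1)\sin\epsilon\ \ge\ \sigma_0\equiv\frac{s\eta}{2\sqrt2F}. \tag{B3}
$$

For $\eta>0$, Eq. (B2) therefore points strictly into the upper half plane along the real axis. The same is true at infinity, as the equation for $-1/y$ shows. The upper half plane is thus forward invariant. For $\eta=0$ it is preserved.

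In the upper half plane,

$$
|1-ie^{i\epsilon}y|^2\ge(1-\sin\epsilon)(1+|y|^2),\qquad
|1+ie^{i\epsilon}y|^2\le(1+\sin\epsilon)(1+|y|^2).
$$

It follows that

$$
|z|\le3,\qquad \mathrm{Im}\,y\,\Big|\frac{dz}{dy}\Big|\le2+\sqrt2 . \tag{B4}
$$

### 2. Contraction and gain

Let $\eta>0$. A tangent vector $\delta y$ has hyperbolic length $m=|\delta y|/\mathrm{Im}\,y$. From Eqs. (B2) and (B3),

$$
\frac{\dot m}{m}=\mathrm{Re}(qy)-w_2-\frac{\mathrm{Im}\,\dot y}{\mathrm{Im}\,y}=-\sigma Q,
\qquad Q\equiv\frac{1+|y|^2}{2\,\mathrm{Im}\,y}\ge1 . \tag{B5}
$$

Any two solutions in the open half plane approach each other exponentially in the hyperbolic metric. By Eq. (B4), they also do so in $z$.

For $w=0$, the attracting fixed point is $z_*=(iF+\kappa)/h$, where $\kappa=\sqrt{h^2-F^2}$ has positive real part and is the relaxation rate. This branch tends to Eq. (14) as $\eta\to0$. The fixed point attracts every point of the Riemann sphere but one, so it lies in the closed invariant half plane. It cannot lie on the boundary, where the flow is transverse. Equation (B5) at this point gives

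$$
\mathrm{Re}\,\kappa\ge s\sin\epsilon\ge\frac{s\eta}{\sqrt2F}. \tag{B6}
$$

The solution $z^w(t;h)$ consequently stays bounded. It is analytic in $h$ inside the strip and continuous on its closure.

Now replace $w$ by $\vartheta w$, with $0\le\vartheta\le1$, and take $\delta y=\partial_\vartheta y$, which starts from zero. Its equation has the additional source

$$
\tfrac12w_1(e^{i\epsilon}y^2-e^{-i\epsilon})-w_2y,
$$

whose modulus is at most $|w|(1+|y|^2)/\sqrt2$. Hence

$$
\dot m\le-Q\,(\sigma_0m-\sqrt2\,|w|). \tag{B7}
$$

The same factor $Q$ multiplies both terms, so $m\le\sqrt2\|w\|/\sigma_0$. Since $Q\ge1$, we also have, for $t\ge T$,

$$
m(t)\le\frac{\sqrt2}{\sigma_0}\Big(\sup_{t'\ge T}|w(t')|+e^{-\sigma_0(t-T)}\|w\|\Big).
$$

Use Eq. (B4), integrate over $\vartheta$, and note that $4(2+\sqrt2)<14$. The deviation $d=z^w-z_*$ then satisfies

$$
\|d\|\le\frac{14F}{s\eta}\|w\|,\qquad[d]\le\frac{14F}{s\eta}[w]. \tag{B8}
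$$

The linear response $d_1=\partial_\vartheta z|_{\vartheta=0}$ obeys the same two bounds.

### 3. Return to real pinning strengths

Let $\varphi$ be bounded and continuous for $s\ge h_0$, $0\le\eta\le\ell$, and analytic inside. Let $b$ vanish for $s\le h_0$, with $b$, $b'$ and $b''$ integrable. Then

$$
\int b\,\varphi(s)\,ds=\int(b-i\ell b')\,\varphi(s-i\ell)\,ds-\int_0^\ell\eta\,d\eta\int b''\,\varphi(s-i\eta)\,ds . \tag{B9}
$$

For smooth $b$ with compact support in $(h_0,\infty)$, this follows by differentiating $\int(b-i\eta b')\varphi(s-i\eta)ds$ in $\eta$, using $\partial_\eta\varphi=-i\partial_s\varphi$, and integrating by parts. The general case follows by approximation.

The factor $\eta$ in Eq. (B9) cancels the $1/\eta$ in Eq. (B8). Taking $b=\rho$ and $\varphi=d$, and using Fatou's lemma for the upper limit, proves (ii).

Taking $\varphi=e^{-\kappa t}$ and using Eq. (B6) shows that $K$ is integrable. Dominated convergence in the same formula gives its $L^1$ continuity in $F$.

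### 4. Loss of memory

For real $h$, the flow of Eq. (13) is a Möbius automorphism $T_t(\cdot\,;h)$ of the disk. If $P_{z_0}$ is the Poisson kernel centered at $z_0$, then

$$
\int T_t(e^{ix};h)P_{z_0}(x)\,dx=T_t(z_0;h).
$$

Thus $z^w$ is the mean of $e^{ix}$ when the initial state is the incoherent one. Since $|T_t|=1$ on the circle, $\|Z_{\rm in}\|\le\Delta$.

Fix $\beta$. An atom at a pinned equilibrium follows $z^w$ exactly and contributes nothing to $Z_{\rm in}$. The remainder of an admissible state contributes through the functional

$$
L_t(f)=\iint f(x,h)\,\{T_t(e^{ix};h)-z^w(t;h)\}\,dx\,dh ,
$$

which has norm at most $2$ on $L^1$, the integral being over $h\ge h_0$.

First take $f=b(h)P_{z_0}(x)$, with $|z_0|<1$ and $b$ smooth and compactly supported in $(h_0,\infty)$. Then

$$
L_t(f)=\int b\,\{T_t(z_0;h)-z^w\}\,dh .
$$

For small enough $\ell$, the value of $y$ corresponding to $z_0$ lies in the open upper half plane for all $0\le\eta\le\ell$. The expression in braces is then analytic and bounded by $6$. By Eq. (B5), it tends to zero for each $\eta>0$. Equation (B9) and dominated convergence give $L_t(f)\to0$.

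Such products span a dense subspace of $L^1$. Indeed, a bounded function orthogonal to all of them has, for almost every $h$, a vanishing Poisson extension, and so is zero. Hence $L_t(f)\to0$ for every integrable $f$. Dominated convergence in $\beta$ completes the proof of (i).

If $w\to0$, Eqs. (B8) and (B9) give $\int b\,(z^w-z_*)\,dh\to0$ for smooth compactly supported $b$. Since $|z^w-z_*|\le2$ for real $h$, this extends to all integrable $b$. Choosing $b=h\rho$, and including the factor $h$ in $f$, proves (iv).

### 5. The nonlinear remainder

The linear response and the remainder $d_2=d-d_1$ start from zero and obey

$$
\dot d_1=-\kappa d_1+\tfrac12(w-\bar wz_*^2),\qquad
\dot d_2=-\kappa d_2-\tfrac h2d^2-\tfrac12\bar w\,d\,(z_*+z^w). \tag{B10}
$$

Averaging $e^{i\beta}d_1$ over $\beta$ and $h$ gives $\frac12K*W$. The corresponding average of $d_2$ is $\mathcal N$.

Suppose that $\|w\|\le\delta$. At each fixed $s$ and $\eta>0$, Eqs. (B6), (B8) and (B10) give

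$$
\|d_2\|\le C(s,\eta)\,\delta\,\|w\|,\qquad[d_2]\le C(s,\eta)\,\delta\,[w].
$$

By Eq. (B8) and its counterpart for $d_1$, the same bounds hold with $C(s,\eta)\delta$ replaced by $28F/s\eta$. Let $H_\delta(s,\eta)$ be the smaller of these two coefficients. Equation (B9) with $\ell=F$ yields Eq. (18), with

$$
\gamma(\delta)=\int(\rho+F|\rho'|)\,H_\delta(s,F)\,ds+\int_0^F\eta\,d\eta\int|\rho''|\,H_\delta(s,\eta)\,ds .
$$

This tends to zero with $\delta$ by dominated convergence, which completes the proof of (iii).
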